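\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\Track}{\textsc{Track}}

\title{Optimal Regret in Blind Network Revenue Management:\\ Learning Cross-Price Effects via Correlated Experimentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a seller who prices $N$ products over $T$ periods, under inventory constraints and with an unknown nonparametric demand function. Regret of order $\sqrt T$ is attainable in this problem, but the best bound we know of grows as $N^{3.25}$, and the correct dependence on $N$ has been open. We determine it for smooth demand with strongly concave revenue and for horizons at least polynomial in $N$. Our starting point is the finding of Light and Wang that correlated experiments bias demand estimates in a predictable direction. We choose the correlation so that the bias is the quantity the seller needs. If the demand Jacobian is symmetric, as it is whenever buyers have quasilinear utility, then scaling all sales targets up and down together reveals the entire revenue gradient. The minimax regret is then $\Theta(N\sqrt T)$, the same as for $N$ unrelated products, and policies whose price movements are uncorrelated across products cannot attain it. Without symmetry, the minimax regret is $\Theta(N^{3/2}\sqrt T)$ for independent demand shocks and $\Theta(N^2\sqrt T)$ for arbitrary shocks. The bounds do not depend on the number of resources and need no nondegeneracy condition.
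\end{abstract}

\section{Introduction}

Airlines, hotels and online retailers price many products at once. The products draw on shared capacity and compete for the same customers, so a change in one price moves the sales of the others. These cross-price effects are rarely known in advance. They must be learned from experiments that use up both revenue and inventory, and their number grows quadratically with the size of the catalog.

The standard model of this task is blind network revenue management \citep{BZ12}. A sequence of papers has reduced its regret, as a function of the horizon $T$, to the optimal order $\sqrt T$. The role of the number of products $N$ is much less well understood. The strongest guarantee we know of is $\widetilde O(N^{3.25}\sqrt T)$ \citep{MW24}, while $N$ separate copies of the one-product problem give a lower bound of only $N\sqrt T$. How much it costs to learn cross-price effects has therefore remained open. This paper answers the question.

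Our approach comes from a different setting. \citet{LW26} study competing sellers who regress their own demand on their own price while their rivals also experiment. When the experiments are correlated, each estimated slope absorbs part of the cross-price effects, with weights given by the correlation structure. The sellers then behave as if they held a conjecture about how their rivals' prices move with their own. In that paper the correlation is exogenous and the bias is an error. A multiproduct seller, however, controls the correlation, and she wants each product's estimate to include its effect on the others.

Specifically, we let the seller scale the sales targets of all products by a common factor and record the prices needed to meet them. For each product she computes a marginal revenue from that product's data alone. The omitted-variable bias in this number is the effect of the other products on this product's price. What she needs is the effect of this product on the other prices. The two agree when the demand Jacobian is symmetric, which is the Slutsky symmetry of consumer theory. One pair of experiments then gives all $N$ partial derivatives of total revenue.

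Our main result, Theorem~\ref{thm:main}, shows that the resulting policy has regret $O(N\sqrt T+N^2\log T)$. It assumes some coarse knowledge of which sales rates are attainable. Section~\ref{sec:discussion} removes that assumption at an additive cost of $\mathrm{poly}(N)\log T$. It also shows that, without inventory constraints, $N$ separate sellers who share only an experimentation calendar can run the policy.

Section~\ref{sec:lower} gives lower bounds and shows that correlation across products is necessary for the optimal rate. Section~\ref{sec:examples} discusses standard demand models, and Section~\ref{sec:beyond} gives matching upper bounds for demand that is not symmetric. For horizons at least polynomial in $N$, the minimax regret is as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
& Independent shocks & Arbitrary shocks\\
\midrule
Symmetric demand & $\Theta(N\sqrt T)$ & $\Theta(N\sqrt T)$\\
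General demand & $\Theta(N^{3/2}\sqrt T)$ & $\Theta(N^2\sqrt T)$\\
\bottomrule
\end{tabular}
\end{center}
Cross-price effects thus raise the cost of learning by a polynomial factor in general. For buyers with quasilinear utility they raise it by at most a constant factor, provided that the experiments are correlated in the right way.

\subsection{Related Literature}

\textbf{Blind Network Revenue Management.} The model with known demand is due to \citet{GvR97}. For unknown Lipschitz demand, \citet{BZ12} obtain regret $\widetilde O(T^{(N+2)/(N+3)})$. \citet{CJD19} approach the exponent $1/2$ under high-order smoothness. \citet{CS23} run a gradient method in the space of demand rates and obtain the exponent $4/5$. \citet{MW21} obtain $\widetilde O(N^{3.5}\sqrt T)$, and \citet{MW24} improve this to $\widetilde O(N^{3.25}\sqrt T)$. These last two papers are the closest to ours. Our Assumptions~\ref{as:demand} and~\ref{as:blind} are of the kind they use: a smooth and invertible demand function, revenue that is strongly concave in demand, and an interior optimum. The formulations are not identical, and our improvement concerns the leading term. For a single product, the $\sqrt T$ lower bound is due to \citet{BR12} and \citet{KZ14}.

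\textbf{Correlated Experimentation and Omitted Variables.} \citet{CHK15} analyze sellers who leave rivals' prices out of their demand models; see \citet{BFW26} and \citet{WZ26} for recent results. From \citet{LW26} we take the correspondence between the correlation of experiments and conjectural variations, as well as the scheme of geometrically growing batches with shrinking perturbations. They do not consider inventory, joint revenue or dependence on $N$. The conjecture that we induce is the proportional deviation in the Kantian equilibrium of \citet{Roemer10}.

\textbf{Symmetry and Other Tools.} Using symmetry to turn a gradient into a directional derivative is an old idea. It underlies the proportional-reduction rule of \citet{Ramsey27} and the perturbation methods of \citet{Domke10} and \citet{SB17}. We are not aware of its use in regret bounds for pricing. Steering demand to a target by adjusting prices is stochastic approximation \citep{RM51}, and was used for pricing by \citet{RSUW17}. Correcting past deviations in sales follows \citet{Jasin14}. Our lower bounds adapt the argument of \citet{Shamir13} to vector feedback. We also use concentration on the sphere as in \citet{Shamir17}, and a hidden-convexity argument as in \citet{FHH23}.

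\section{Main Regret Result}

\subsection{The Network Revenue Management Problem}

There are $N$ products, any finite number of resources, and periods $t=1,\ldots,T$. In period $t$ the seller posts a price vector $p_t$ from a compact convex set $\cP\subset\mathbb R^N_+$ and observes a demand vector $y_t\in\mathbb R_+^N$. Given the history and $p_t$, the mean of $y_t$ is $\lambda(p_t)$, where the function $\lambda$ is unknown. The shocks may be arbitrarily correlated across products.

Demand $y_t$ consumes the resources $By_t$, where $B$ is a known nonnegative matrix. The initial inventory is $T\gamma$. Selling stops for all products as soon as any resource is insufficient. The last period that earns revenue is thus
\[
\tau:=\max\Big\{t\in\{0,\ldots,T\}: B\sum_{u\le t}y_u\le T\gamma\Big\}.
\]
Let $R(p):=p\cdot\lambda(p)$. As usual, the benchmark is the fluid problem
\[
\phi^\star:=\max\{R(p):p\in\cP,\ B\lambda(p)\le\gamma\},
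\]
which we assume is feasible. Let $p^\star$ be a solution and let $d^\star:=\lambda(p^\star)$. The regret of a policy is
\[
\Reg(T):=T\phi^\star-\E\sum_{t\le\tau}p_t\cdot y_t .
\]

\subsection{Demand and Information Structures}

Throughout, $\|\cdot\|$ is the Euclidean norm or the corresponding operator norm, and $D\lambda$ is the Jacobian of $\lambda$. The seller knows the constants in the assumptions.

\begin{assumption}\label{as:demand}
The function $\lambda$ is continuously differentiable, and for some $\mu,L>0$,
\[
\mu\|p-q\|\le\|\lambda(p)-\lambda(q)\|\le L\|p-q\|,\qquad p,q\in\cP .
\]
There are constants $\rho\le\sigma$ such that $\|p\|\le\rho$ and $\|\lambda(p)\|\le\rho$ on $\cP$, and the conditional mean of $\|y_t\|^4$ given the history and $p_t$ is at most $\sigma^4$.
\end{assumption}

Let $P:=\lambda^{-1}$ be the inverse demand function, and let $\phi(d):=d\cdot P(d)$ be revenue as a function of the sales rates. For a set $\cD$, let $\cD_r$ be the set of points within distance $r$ of $\cD$.

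\begin{assumption}\label{as:side}
The seller knows a compact convex set $\cD$, a margin $r>0$ and a matrix $H$ with the following properties.
\begin{enumerate}
\item[(i)] $d^\star\in\cD$ and $\cD_r\subseteq\lambda(\operatorname{int}\cP)$.
\item[(ii)] On $\cD_r$, the function $\phi$ is $\alpha$-strongly concave and has a $\beta$-Lipschitz gradient.
\item[(iii)] $\|H\|\le4/\mu$, and $\langle H(\lambda(p)-\lambda(q)),p-q\rangle\le-\|p-q\|^2$ for all $p,q\in\cP$.
\end{enumerate}
\end{assumption}

Part (i) says that the seller knows a range of attainable sales rates that contains the optimum. Part (iii) says that she knows how to move prices in order to correct a sales error. It holds with $H=I/\mu$ if $-\lambda$ is $\mu$-strongly monotone. Section~\ref{sec:discussion} shows that $\cD$ and $H$ can be learned. We write $\cK:=\{d\in\cD:Bd\le\gamma\}$ and call its elements \emph{plans}.

To discuss dependence on $N$ we use the \emph{standard scaling}. This means that each product's price and the conditional fourth moment of each product's demand are bounded by constants, and that $\mu,L,\alpha,\beta,r$ are constants. We then take $\rho$ and $\sigma$ to be constant multiples of $\sqrt N$.

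\subsection{Conjectural Marginal Revenue}

Suppose that an experiment changes the sales of product $i$, and that the sales of product $j$ move with them at rate $A_{ij}$, where $A_{ii}=1$. A manager who relates only the price of product $i$ to its sales measures the slope $\sum_jA_{ij}\partial_jP_i$. This is the omitted-variable mechanism of \citet{LW26}, with quantities in place of prices. She concludes that her marginal revenue is
\begin{equation}\label{eq:cv}
P_i(d)+d_i\sum_jA_{ij}\,\partial_jP_i(d).
\end{equation}
The marginal revenue of the firm as a whole is
\begin{equation}\label{eq:mr}
\partial_i\phi(d)=P_i(d)+\sum_jd_j\,\partial_iP_j(d).
\end{equation}

\begin{definition}
Demand is \emph{symmetric} if $D\lambda(p)$ is a symmetric matrix for every $p\in\operatorname{int}\cP$.
\end{definition}

If demand is symmetric then so is $DP$, and \eqref{eq:cv} equals \eqref{eq:mr} for the conjecture $A_{ij}=d_j/d_i$. A single experiment induces this conjecture for all products at once: multiply all sales by a common factor $z$. In vector form,
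\begin{equation}\label{eq:ray}
\frac{d}{dz}\big[zP(zd)\big]=P(zd)+DP(zd)\,zd=P(zd)+DP(zd)^\top zd=\nabla\phi(zd).
\end{equation}

\subsection{Algorithm: Proportional Sales Experiments}

The seller cannot set sales directly, so we use a subroutine $\Track(x,m)$ that steers them toward a target $x$ for $m$ periods. It starts from any $q_1\in\cP$. In its $t$th period it posts $q_t$, observes $y_t$ and sets
\[
q_{t+1}:=\proj_{\cP}\big(q_t+H(y_t-x)/t\big).
\]
It returns $q_{m+1}$, which is an estimate of $P(x)$.

The policy, Proportional Sales Experiments (PSE), has two phases. The learning phase improves the plan over batches of growing length. The settlement phase follows the final plan over blocks of shrinking length, and in each block it tries to cancel the accumulated difference between actual and planned sales. Let
\[
\eta:=\frac{\alpha}{4\beta},\qquad m_1:=\lceil4/\eta\rceil,\qquad m_{k+1}:=\lfloor(1+\eta/2)m_k\rfloor .
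\]

\begin{algorithm}[ht]
\caption{Proportional Sales Experiments (PSE)}\label{alg}
\begin{algorithmic}
\STATE Choose any $d^1\in\cK$
\FOR{$k=1,2,\ldots$, as long as batch $k$ would end by period $T/2$}
\STATE \textbf{Step 1: Experimentation}
\STATE Set $h_k^2\gets\min\{r^2,\rho\sigma/\sqrt{m_k}\}$ and $\delta_k\gets h_k/\rho$
\STATE Run $\hat P^+\gets\Track((1+\delta_k)d^k,m_k)$, and then $\hat P^-\gets\Track((1-\delta_k)d^k,m_k)$
\STATE \textbf{Step 2: Estimation}
\STATE Set $\hat g^k\gets\big[(1+\delta_k)\hat P^+-(1-\delta_k)\hat P^-\big]/(2\delta_k)$
\STATE \textbf{Step 3: Replanning}
\STATE Set $d^{k+1}\gets\proj_{\cK}\big(d^k+\hat g^k/(2\beta)\big)$
\ENDFOR
\STATE \textbf{Settlement} ($K$ denotes the number of completed batches)
\FOR{$j=1,2,\ldots$, as long as periods remain}
\STATE Let $\ell_j$ be the number of remaining periods, and set $w_j\gets\lceil\ell_j/2\rceil$
\STATE Let $b_j$ be total sales so far minus total planned sales so far, where the plan is $d^k$ in each period of batch $k$ and $d^{K+1}$ in each later period
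\STATE Set $v_j\gets b_j/w_j$ if $\|b_j\|\le rw_j$, and $v_j\gets0$ otherwise
\STATE Run $\Track(d^{K+1}-v_j,w_j)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Main Theorem: Regret}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:demand} and~\ref{as:side} hold and that demand is symmetric. Then PSE satisfies, for every $T\ge1$,
\[
\Reg(T)\le C\Big(\rho\sigma\sqrt T+\frac{\rho^2\sigma^2}{r^2}\log(eT)\Big),
\]
where $C$ depends only on $\mu,L,\alpha,\beta$. Under the standard scaling, the bound is $O(N\sqrt T+N^2\log(eT))$.
\end{theorem}

The number of products enters only through the sizes of the price and demand vectors. The consumption matrix does not enter at all. It need not have full rank, and the fluid problem may be degenerate. All proofs are in the Appendix.

\section{Proof Intuition}

A run of $\Track$ of length $m$ estimates the price vector $P(x)$ with error of order $\sigma/\sqrt m$. By \eqref{eq:ray}, the noiseless version of $\hat g^k$ is an average of $\nabla\phi$ over a segment of half-length at most $h$ centered at the plan. The estimate of the whole gradient therefore has mean squared error of order
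\[
h^2+\frac{\rho^2\sigma^2}{h^2m}.
\]
The experiment itself costs order $h^2$ per period, because the first-order effects of its two halves cancel. By strong concavity, the revenue lost through an inexact gradient is quadratic in the error, even when inventory constraints bind. The choice $h^2=\rho\sigma/\sqrt m$ thus costs $\rho\sigma\sqrt m$ per batch, and the batches grow geometrically.

A method that ignores symmetry must divide each batch among $N$ directions, and each direction yields only one coordinate of the gradient. This accounts for the larger rates in Section~\ref{sec:beyond}.

Inventory needs a separate argument. Plans are feasible, but actual sales deviate from them, and a shortage of one resource ends the sales of every product. Settlement prevents this from costing another power of $N$. Each block cancels the error of the previous one, so the outstanding error shrinks along with the time that remains.

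\section{Discussion on Assumptions and Implications}\label{sec:discussion}

\textbf{Side information.} The set $\cD$ and the matrix $H$ affect only the lower-order term. Assumption~\ref{as:side} can be replaced by the following conditions, which give the seller no information about $\lambda$ beyond constants.

\begin{assumption}\label{as:blind}
The set $\cP$ is a box and contains the ball of radius $r_0$ around $p^\star$. The Jacobian $D\lambda$ is $L$-Lipschitz. The set $\lambda(\cP)$ is convex, and on it $\phi$ is $\alpha$-strongly concave with a $\beta$-Lipschitz gradient.
\end{assumption}

Under this assumption, the standard scaling requires $r_0$, in place of $r$, to be a constant.

\begin{proposition}\label{prop:blind}
Under the standard scaling, Assumption~\ref{as:side} can be replaced by Assumption~\ref{as:blind} in Theorem~\ref{thm:main} and in Theorem~\ref{thm:general} below. The policy gains an initial search, and the regret bound gains a term $O(N^{c}\log(eT))$, where $c$ is an absolute constant.
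\end{proposition}

\textbf{Implications for competition.} The $i$th coordinate of $\hat g^k$ is the change in the estimated revenue of product $i$ divided by the change in its own sales target. It is the number that a seller would compute if she believed that she had no competitors.

\begin{corollary}\label{cor:decentral}
In the setting of Theorem~\ref{thm:main}, suppose that there are no resource constraints, that $\cP$ and $\cD$ are boxes, and that $H=I/\mu$. Then PSE with $v_j\equiv0$ can be run by $N$ separate sellers, each of whom observes only her own prices and sales. Their total expected revenue falls short of the joint-monopoly revenue $T\phi^\star$ by at most the bound in Theorem~\ref{thm:main}.
\end{corollary}

The sellers share only the algorithm's constants and its calendar. By Theorem~\ref{thm:lower}(a), pooling all their data could not improve the worst-case order of the leading term. \citet{MdB22} construct a pricing algorithm that learns to collude in a duopoly. The corollary allows any number of asymmetric sellers. It describes sellers who follow the rule, and it does not claim that doing so is an equilibrium.

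\section{Lower Bounds}\label{sec:lower}

Our lower bounds use linear demand and no inventory constraints. We call an instance \emph{simple} if it has these two properties, $\cP=[1/2,3/2]^N$, $y_t\in[0,2]^N$, and Assumptions~\ref{as:demand}--\ref{as:blind} hold with
\[
\mu=0.9,\quad L=1.1,\quad\alpha=1,\quad\beta=3,\quad\rho=\sigma=2\sqrt N,\quad r=r_0=1/8,
\]
$\cD=[7/8,9/8]^N$ and $H=I/\mu$. Shocks are \emph{independent} if the coordinates of $y_t$ are independent given the history and $p_t$.

\begin{theorem}\label{thm:lower}
For every policy, the following hold.
\begin{enumerate}
\item[(a)] If $T\ge10^4$, some simple instance with diagonal Jacobian and independent shocks has $\Reg(T)\ge N\sqrt T/50$.
\item[(b)] If $T\ge10^4N$, some simple instance with independent shocks has $\Reg(T)\ge N^{3/2}\sqrt T/50$.
\item[(c)] If $T\ge10^4N^2$, some simple instance has $\Reg(T)\ge N^2\sqrt T/50$.
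\end{enumerate}
\end{theorem}

Part (a) matches the leading term of Theorem~\ref{thm:main}. Parts (b) and (c) show that the theorem fails without symmetry. The next result shows that symmetry helps only those policies that move prices together. Let $x_t:=p_t-\one$ be the deviation from the center of the price box.

\begin{proposition}\label{prop:corr}
Let $1\le\kappa\le N$ and $T\ge10^4N$. There is a prior on simple instances with symmetric demand and independent shocks that has the following property. Every policy that satisfies
\begin{equation}\label{eq:kappa}
\E\sum_t(\one\cdot x_t)^2\le\kappa\,\E\sum_t\|x_t\|^2
\end{equation}
under this prior has expected regret at least $N^{3/2}\sqrt{T/\kappa}/75$.
\end{proposition}

If $\E[x_{t,i}x_{t,j}]=0$ for all $i\ne j$, then \eqref{eq:kappa} holds with $\kappa=1$. The regret is then larger than the optimum by a factor of order $\sqrt N$. To achieve regret $O(N\sqrt T)$ under every such prior, a policy must be able to put a constant share of its price variation in the common direction $\one$.

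\section{Demand Function Examples}\label{sec:examples}

\textbf{Quasilinear Buyers.} Suppose that a random buyer chooses a bundle $x$ from a compact set to maximize $V(x)-p\cdot x$, where the valuation $V$ has any distribution. Expected consumer surplus $U(p)$ is convex, and $-\lambda(p)$ is a subgradient of it. Under Assumption~\ref{as:demand} we therefore have $D\lambda=-\nabla^2U\preceq-\mu I$. Demand is symmetric, and $H=I/\mu$ is a valid choice. This covers logit, nested logit, probit and mixed logit models, as well as purchases of several products together. Price sensitivity may vary across buyers, as long as each buyer applies the same sensitivity to all products. Strong concavity of revenue remains a separate requirement.

\textbf{Linear Demand Model.} Let $\lambda(p)=a-Gp$, where $\|G\|\le L$ and $G+G^\top\succeq2\mu I$. Then $\lambda(\cP)$ is convex, and
\[
-\nabla^2\phi=G^{-1}(G+G^\top)G^{-\top}
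\]
has eigenvalues in $[2\mu/L^2,2/\mu]$. If $G$ is symmetric, the leading term of the regret is $N\sqrt T$, although $G$ has $N(N+1)/2$ unknown entries.

\textbf{Single-Purchase Choice Models.} If at most one unit is sold per period, a different scaling is natural. Consider logit demand, for which $P_i(d)=a_i-\log(d_i/d_0)$ with $d_0=1-\sum_id_i$. Then
\[
-DP=\operatorname{diag}(1/d_i)+d_0^{-1}\one\one^\top,\qquad
-\nabla^2\phi=\operatorname{diag}(1/d_i)+(d_0^{-1}+d_0^{-2})\one\one^\top .
\]
Suppose that prices are bounded and that $d_i\asymp1/N$ and $d_0\asymp1$ throughout $\cP$. All eigenvalues of these two matrices are then of order $N$. Divide prices by $\sqrt N$ and multiply quantities by $\sqrt N$, which leaves revenue unchanged. In the new units $\mu,L,\alpha,\beta,\rho$ are constants and $\sigma\asymp\sqrt N$. Under Assumption~\ref{as:side}, Theorem~\ref{thm:main} gives regret $O(\sqrt{NT}+Nr^{-2}\log(eT))$. The policy does not use the logit form, so the same bound holds for every symmetric choice model with curvature of this order.

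\section{Beyond Symmetry}\label{sec:beyond}

Without symmetry, \eqref{eq:cv} and \eqref{eq:mr} differ, and we replace Steps 1 and 2 of PSE. Let $N\ge2$. Suppose that the conditional covariance matrix of $y_t$ is at most $s^2I$, where $s$ is known and $1\le s\le\sigma$. Under the standard scaling we can take $s=O(1)$ for independent shocks, and $s=O(\sqrt N)$ in all cases.

In batch $k$, set $h_k^2:=\min\{r^2/4,\,sN/\sqrt{m_k}\}$ and draw a uniformly random orthonormal basis $u_1,\ldots,u_N$. For each $l$ and each sign, run $\Track(x_l^\pm,m_k)$ with $x_l^\pm:=d^k\pm h_ku_l$. Let $\bar R_l^\pm$ and $\bar y_l^\pm$ be the average realized revenue and demand in that run. Compute
\[
\tilde g:=\sum_l\frac{\bar R_l^+-\bar R_l^-}{2h_k}\,u_l,\qquad
\hat\phi_l^\pm:=\bar R_l^\pm-\tilde g\cdot(\bar y_l^\pm-x_l^\pm),\qquad
\hat g^k:=\sum_l\frac{\hat\phi_l^+-\hat\phi_l^-}{2h_k}\,u_l .
\]
The preliminary estimate $\tilde g$ serves to remove the first-order effect of missing the target. Replanning and settlement are unchanged.

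\begin{theorem}\label{thm:general}
Under Assumptions~\ref{as:demand} and~\ref{as:side} and the standard scaling, this policy satisfies
\[
\Reg(T)=O\big(sN^{3/2}\sqrt T+N^4\log(eT)\big).
\]
\end{theorem}

Combining Theorems~\ref{thm:main}--\ref{thm:general} with Proposition~\ref{prop:blind} gives the table in the Introduction.

\begin{corollary}\label{cor:minimax}
Consider all instances that satisfy Assumptions~\ref{as:demand} and~\ref{as:blind} under the standard scaling, with fixed constants that admit the simple instances. There is an absolute constant $c'$ such that, for $N\ge2$ and $T\ge N^{c'}$, the minimax regret over this class is $\Theta(N^2\sqrt T)$. It is $\Theta(N^{3/2}\sqrt T)$ over the instances with independent shocks. It is $\Theta(N\sqrt T)$ over the instances with symmetric demand, whether or not the shocks are required to be independent.
\end{corollary}

\section{Conclusion}

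We have determined how the regret of blind network revenue management grows with the number of products. The answer depends on whether demand is symmetric. When it is, the bias created by a perfectly correlated experiment equals the effect of each product on the revenue of the others. Learning is then no harder, up to constants in the leading term, than it is for unrelated products.

Two questions remain. Our rates are sharp only for horizons that are polynomially large in $N$, and without side information the polynomial has a high degree that we have not tried to reduce. We also rely on smoothness and strong concavity of revenue, and the optimal dependence on $N$ under concavity alone is open.

\begin{thebibliography}{99}\small
\bibitem[Baek et al.(2026)]{BFW26} Baek, J., Farias, V. F., and Wu, F. (2026). Misspecified estimate-then-optimize leads to supra-competitive prices. arXiv:2605.16064.
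\bibitem[Bakry et al.(2014)]{BGL14} Bakry, D., Gentil, I., and Ledoux, M. (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.
\bibitem[Besbes and Zeevi(2012)]{BZ12} Besbes, O. and Zeevi, A. (2012). Blind network revenue management. \emph{Operations Research}, 60(6).
\bibitem[Broder and Rusmevichientong(2012)]{BR12} Broder, J. and Rusmevichientong, P. (2012). Dynamic pricing under a general parametric choice model. \emph{Operations Research}, 60(4).
\bibitem[Burkholder(1988)]{Burk88} Burkholder, D. L. (1988). Sharp inequalities for martingales and stochastic integrals. \emph{Ast\'erisque}, 157--158.
\bibitem[Chen et al.(2019)]{CJD19} Chen, Q., Jasin, S., and Duenyas, I. (2019). Nonparametric self-adjusting control for joint learning and optimization of multiproduct pricing with finite resource capacity. \emph{Mathematics of Operations Research}, 44(2).
\bibitem[Chen and Shi(2023)]{CS23} Chen, Y. and Shi, C. (2023). Network revenue management with online inverse batch gradient descent method. \emph{Production and Operations Management}, 32(7).
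\bibitem[Cooper et al.(2015)]{CHK15} Cooper, W. L., Homem-de-Mello, T., and Kleywegt, A. J. (2015). Learning and pricing with models that do not explicitly incorporate competition. \emph{Operations Research}, 63(1).
\bibitem[Domke(2010)]{Domke10} Domke, J. (2010). Implicit differentiation by perturbation. \emph{Advances in Neural Information Processing Systems}.
\bibitem[Fatkhullin et al.(2023)]{FHH23} Fatkhullin, I., He, N., and Hu, Y. (2023). Stochastic optimization under hidden convexity. Preprint.
\bibitem[Gallego and van Ryzin(1997)]{GvR97} Gallego, G. and van Ryzin, G. (1997). A multiproduct dynamic pricing problem and its applications to network yield management. \emph{Operations Research}, 45(1).
\bibitem[Jasin(2014)]{Jasin14} Jasin, S. (2014). Reoptimization and self-adjusting price control for network revenue management. \emph{Operations Research}, 62(5).
\bibitem[Keskin and Zeevi(2014)]{KZ14} Keskin, N. B. and Zeevi, A. (2014). Dynamic pricing with an unknown demand model: Asymptotically optimal semi-myopic policies. \emph{Operations Research}, 62(5).
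\bibitem[Light and Wang(2026)]{LW26} Light, B. and Wang, W. (2026). Conjectural variations in competitive dynamic pricing: A learning foundation via experimentation design and feedback structure. arXiv:2602.12888.
\bibitem[Meylahn and den Boer(2022)]{MdB22} Meylahn, J. M. and den Boer, A. V. (2022). Learning to collude in a pricing duopoly. \emph{Manufacturing \& Service Operations Management}, 24(5).
\bibitem[Miao and Wang(2021)]{MW21} Miao, S. and Wang, Y. (2021). Network revenue management with nonparametric demand learning: $\sqrt T$-regret and polynomial dimension dependency. Preprint.
\bibitem[Miao and Wang(2024)]{MW24} Miao, S. and Wang, Y. (2024). Demand balancing in primal-dual optimization for blind network revenue management. arXiv:2404.04467.
\bibitem[Ramsey(1927)]{Ramsey27} Ramsey, F. P. (1927). A contribution to the theory of taxation. \emph{Economic Journal}, 37.
\bibitem[Robbins and Monro(1951)]{RM51} Robbins, H. and Monro, S. (1951). A stochastic approximation method. \emph{Annals of Mathematical Statistics}, 22(3).
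\bibitem[Roemer(2010)]{Roemer10} Roemer, J. E. (2010). Kantian equilibrium. \emph{Scandinavian Journal of Economics}, 112(1).
\bibitem[Roth et al.(2017)]{RSUW17} Roth, A., Slivkins, A., Ullman, J., and Wu, Z. S. (2017). Multidimensional dynamic pricing for welfare maximization. \emph{ACM Conference on Economics and Computation}.
\bibitem[Scellier and Bengio(2017)]{SB17} Scellier, B. and Bengio, Y. (2017). Equilibrium propagation: Bridging the gap between energy-based models and backpropagation. \emph{Frontiers in Computational Neuroscience}, 11.
\bibitem[Shamir(2013)]{Shamir13} Shamir, O. (2013). On the complexity of bandit and derivative-free stochastic convex optimization. \emph{Conference on Learning Theory}.
\bibitem[Shamir(2017)]{Shamir17} Shamir, O. (2017). An optimal algorithm for bandit and zero-order convex optimization with two-point feedback. \emph{Journal of Machine Learning Research}, 18.
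\bibitem[Wu and Zeevi(2026)]{WZ26} Wu, Y. and Zeevi, A. (2026). Oblivious learning and collusive pricing. arXiv:2606.05363.
\end{thebibliography}

\appendix

\section{Proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:decentral} and Theorem~\ref{thm:general}}

\textbf{Notation.} We write $C$ for constants that depend only on $\mu,L,\alpha,\beta$ and, where the standard scaling is assumed, on its constants. For a random vector $X$, let $\|X\|_{L^q}:=(\E\|X\|^q)^{1/q}$. Let $\xi_t:=y_t-\lambda(p_t)$, and let $\Delta(d):=\phi^\star-\phi(d)$, which lies in $[0,\rho^2]$ for $d\in\cK$. We let the policy and the demand process continue until period $T$ even after a stock-out, and we subtract the lost revenue at the end.

By Assumption~\ref{as:demand}, $0\le R\le\rho^2$ and $R$ is $(1+L)\rho$-Lipschitz. On the open set $\lambda(\operatorname{int}\cP)$, the function $P$ is continuously differentiable with $\|DP\|\le1/\mu$, so $\|\nabla\phi\|\le(1+1/\mu)\rho$. Since $\cD_r\subseteq\lambda(\cP)$, we have $r\le\rho$. Moreover, every row $B_i$ of $B$ satisfies
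\begin{equation}\label{eq:cap}
r\|B_i\|\le\gamma_i .
\end{equation}
Indeed, if $B_i\neq0$, the point $d^\star-rB_i/\|B_i\|$ lies in $\cD_r\subseteq\mathbb R^N_+$, so $r\|B_i\|\le B_i\cdot d^\star\le\gamma_i$.

We use two published inequalities. Martingale differences $X_t$ in a Euclidean space satisfy
\[
\Big\|\sum_tX_t\Big\|_{L^4}\le3\Big(\sum_t\|X_t\|_{L^4}^2\Big)^{1/2}
\]
\citep{Burk88}. If $u$ is uniform on the unit sphere of $\mathbb R^N$, $N\ge2$, and $f$ is continuously differentiable, then $\operatorname{Var}f(u)\le\E\|\nabla f(u)\|^2/(N-1)$. This is the Poincar\'e inequality on the sphere \citep{BGL14}.

\begin{lemma}\label{lem:track}
Consider a run of $\Track(x,m)$ whose target $x\in\cD_r$ is determined before the run. Conditionally on the past,
\begin{enumerate}
\item[(a)] $\|q_t-P(x)\|_{L^4}\le C\sigma/\sqrt t$ for $1\le t\le m+1$;
\item[(b)] $\|\sum_{t\le m}(y_t-x)\|_{L^4}\le C\sigma\sqrt m$;
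\item[(c)] $\|\sum_{t\le m}(q_t\cdot y_t-\phi(x))\|_{L^4}\le C\rho\sigma\sqrt m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_t:=q_t-P(x)$ and $z_t:=H(y_t-x)/t$. Given the history before $y_t$, the mean of $\langle e_t,z_t\rangle$ is at most $-\|e_t\|^2/t$ by Assumption~\ref{as:side}(iii), and the mean of $\|z_t\|^4$ is at most $C\sigma^4/t^4$. Since projection is nonexpansive,
\begin{align*}
\|e_{t+1}\|^2&\le\|e_t\|^2+2\langle e_t,z_t\rangle+\|z_t\|^2,\\
\|e_{t+1}\|^4&\le\|e_t\|^4+4\|e_t\|^2\langle e_t,z_t\rangle+8\|e_t\|^2\|z_t\|^2+3\|z_t\|^4 .
\end{align*}
Hence $a_t:=\E\|e_t\|^2$ and $f_t:=\E\|e_t\|^4$ satisfy
\[
a_{t+1}\le\Big(1-\frac2t\Big)a_t+\frac{C\sigma^2}{t^2},\qquad
f_{t+1}\le\Big(1-\frac4t\Big)f_t+\frac{C\sigma^2a_t}{t^2}+\frac{C\sigma^4}{t^4}.
\]
Also $\|e_1\|\le2\sigma$.

Let $k\in\{1,2\}$, and let $(u_t)$ be nonnegative with $u_1\le c$ and $u_{t+1}\le(1-2k/t)u_t+c/t^{k+1}$. We claim that $u_t\le(2k+1)^kc/t^k$. For $t\le2k+1$ this holds because $u_t\le c$. For larger $t$ it follows by induction from $(1-(2k-1)/t)(1+1/t)^k\le1$. Applying the claim to $a_t$ with $k=1$ and then to $f_t$ with $k=2$ gives (a).

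For (b) and (c), write
\[
y_t-x=(\lambda(q_t)-x)+\xi_t,\qquad q_t\cdot y_t-\phi(x)=\big(R(q_t)-R(P(x))\big)+q_t\cdot\xi_t .
\]
Bound the first terms using (a) and the Lipschitz constants of $\lambda$ and $R$. Bound the second terms using Burkholder's inequality.
\end{proof}

\begin{lemma}\label{lem:step}
Let $d\in\cK$, $g=\nabla\phi(d)+e$ and $d^+=\proj_{\cK}(d+g/(2\beta))$. Then
\[
\Delta(d^+)\le(1-\eta)\Delta(d)+\|e\|^2/\beta .
\]
\end{lemma}

\begin{proof}
The point $d^+$ maximizes $\psi(x):=g\cdot(x-d)-\beta\|x-d\|^2$ over $\cK$. By smoothness,
\[
\phi(d^+)-\phi(d)\ge\psi(d^+)-e\cdot(d^+-d)+\frac\beta2\|d^+-d\|^2\ge\psi(d^+)-\frac{\|e\|^2}{2\beta}.
\]
Let $v:=d^\star-d$. Strong concavity gives $\nabla\phi(d)\cdot v\ge\Delta(d)+\frac\alpha2\|v\|^2$. We also have $\eta\,e\cdot v\ge-\|e\|^2/(4\beta)-\beta\eta^2\|v\|^2$. Since $\eta\le1$, the point $d+\eta v$ is in $\cK$, so
\[
\psi(d^+)\ge\psi(d+\eta v)\ge\eta\Delta(d)+\Big(\frac{\eta\alpha}2-2\beta\eta^2\Big)\|v\|^2-\frac{\|e\|^2}{4\beta}.
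\]
The middle term is zero by the choice of $\eta$.
\end{proof}

The next lemma covers both policies. The number of experiment pairs per batch is $n=1$ for PSE and $n=N$ in Section~\ref{sec:beyond}.

\begin{lemma}\label{lem:master}
Suppose that batch $k$ consists of $n$ pairs of runs of length $m_k$, and that each pair has targets $d^k\pm v$ for some $v$ with $\|v\|\le h_k\le r$. Let $\varepsilon_k^2:=\min\{\rho^2,\E\|\hat g^k-\nabla\phi(d^k)\|^2\}$. Then
\begin{equation}\label{eq:geom}
K\le C\log(eT),\qquad\sum_{k\le K}\sqrt{m_k}\le C\sqrt{T/n},
\end{equation}
and
\[
\Reg(T)\le C\Big(n\sum_{k\le K}m_k(h_k^2+\varepsilon_k^2)+\rho\sigma\sqrt{nT}+\frac{n\rho^2\sigma^2}{r^2}\log(eT)\Big).
\]
\end{lemma}

\begin{proof}
The batch lengths satisfy $(1+\eta/4)m_k\le m_{k+1}\le(1+\eta/2)m_k$. This gives \eqref{eq:geom}. Since batch $K+1$ does not end by period $T/2$, it also gives $T\le Cnm_{K+1}$.

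\textbf{Step 1: the plans.} By Lemma~\ref{lem:step} and the bound $\Delta\le\rho^2$,
\[
m_{k+1}\E\Delta(d^{k+1})\le(1-\eta/2)\,m_k\E\Delta(d^k)+Cm_k\varepsilon_k^2 .
\]
Summing over $k$ yields
\begin{equation}\label{eq:plans}
\sum_{k\le K}2nm_k\,\E\Delta(d^k)+T\,\E\Delta(d^{K+1})\le Cn\Big(\rho^2+\sum_{k\le K}m_k\varepsilon_k^2\Big).
\end{equation}

\textbf{Step 2: the learning phase.} Smoothness gives $2\phi(d^k)-\phi(d^k+v)-\phi(d^k-v)\le\beta h_k^2$. By Lemma~\ref{lem:track}(c) and \eqref{eq:geom}, the expected revenue of this phase falls short of the revenue of its plans by at most
\begin{equation}\label{eq:learn}
Cn\sum_{k\le K}m_kh_k^2+C\rho\sigma\sqrt{nT}.
\end{equation}
The two targets in each pair average to the plan. Lemma~\ref{lem:track}(b) and \eqref{eq:geom} therefore give $\|b_1\|_{L^2}\le C\sigma\sqrt{nT}$.

\textbf{Step 3: the settlement phase.} There are at most $C\log(eT)$ blocks, and the last one has $\ell_j=1$. Put $\ell_0:=T$. Then $\ell_{j-1}\le6w_j$ for every block $j$. Let $j^\dagger$ be the first block with $\|b_j\|>rw_j$, and set $j^\dagger=\infty$ if there is none.

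For $j\ge2$, on the event $\{j^\dagger\ge j\}$ the target in block $j-1$ was $d^{K+1}-b_{j-1}/w_{j-1}$. Thus $b_j$ equals the total deviation of sales from the target in that block alone. By Lemma~\ref{lem:track}(b) and Step 2,
\[
\E\big[\|b_j\|^2;\,j^\dagger\ge j\big]\le Cn\sigma^2w_j\qquad\text{for every block }j .
\]
Chebyshev's inequality gives $\ell_{j-1}\mathbb P(j^\dagger=j)\le Cn\sigma^2/r^2$. Hence
\begin{equation}\label{eq:fail}
\E\big[\ell_{j^\dagger-1};\,j^\dagger<\infty\big]\le Cn\sigma^2r^{-2}\log(eT).
\end{equation}
All targets lie in $\cD_r$, on which $\phi$ is $C\rho$-Lipschitz. By Lemma~\ref{lem:track}(c), the expected revenue of block $j$ is at least
\[
w_j\E\phi(d^{K+1})-C\rho\,w_j\E\|v_j\|-C\rho\sigma\sqrt{w_j}.
\]
We have $w_j\|v_j\|\le\|b_j\|$ when $j\le j^\dagger$, and $w_j\|v_j\|\le rw_j$ always. Since $\sum_j\sqrt{w_j}\le C\sqrt T$ and $r\le\rho$, the shortfall of this phase relative to its plan is at most
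\begin{equation}\label{eq:settle}
C\rho\sigma\sqrt{nT}+Cn\rho^2\sigma^2r^{-2}\log(eT).
\end{equation}

\textbf{Step 4: stock-outs.} Suppose that $\|b_j\|\le rw_j$. All plans lie in $\cK$. By \eqref{eq:cap}, the consumption of resource $i$ before block $j$ is at most
\[
(T-\ell_j)\gamma_i+\|B_i\|\,rw_j\le T\gamma_i .
\]
Cumulative consumption is nondecreasing, so no stock-out has occurred by then. Therefore $T-\tau\le\ell_{j^\dagger-1}$ if $j^\dagger<\infty$, and $T-\tau\le1$ otherwise.

The expected revenue lost in period $\tau+1$ is at most $\E\max_tp_t\cdot y_t\le\rho\sigma\sqrt T$. The event $\{t>\tau+1\}$ is determined before period $t$, so the expected revenue lost in later periods is at most $\rho^2\E[T-\tau]$. We bound this by \eqref{eq:fail}. Adding \eqref{eq:plans}, \eqref{eq:learn} and \eqref{eq:settle}, and using $r\le\sigma$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
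Fix a batch and drop its index. We have $\delta\le1$ and $\|\delta d\|\le h\le r$, so $zd\in\cD_r$ whenever $|z-1|\le\delta$. Integrating \eqref{eq:ray} gives
\[
\frac{(1+\delta)P((1+\delta)d)-(1-\delta)P((1-\delta)d)}{2\delta}=\frac1{2\delta}\int_{1-\delta}^{1+\delta}\nabla\phi(zd)\,dz .
\]
The right side is within $\beta h$ of $\nabla\phi(d)$. By Lemma~\ref{lem:track}(a), $\hat g$ is within $C\sigma/(\delta\sqrt m)$ of the left side in $L^2$. Since $h^{-2}\le r^{-2}+\sqrt m/(\rho\sigma)$,
\[
m(h^2+\varepsilon^2)\le C\Big(mh^2+\frac{\rho^2\sigma^2}{h^2}\Big)\le C\Big(\rho\sigma\sqrt m+\frac{\rho^2\sigma^2}{r^2}\Big).
\]
Now apply Lemma~\ref{lem:master} with $n=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decentral}]
Here $\cK=\cD$ and $H$ is diagonal, and projections onto boxes act coordinatewise. Every operation on coordinate $i$ therefore uses only the data of product $i$. In Lemma~\ref{lem:master}, Steps 1 and 2 are unchanged. With $v_j\equiv0$, the shortfall in Step 3 is at most $C\rho\sigma\sqrt T$, and there are no stock-outs.
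\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a batch and drop its index. We show that
\begin{equation}\label{eq:goal}
h^2+\varepsilon^2\le C\Big(\frac{sN}{\sqrt m}+\frac{N^3}m\Big).
\end{equation}
Lemma~\ref{lem:master} with $n=N$ then gives the theorem. If $m<N^2$, then \eqref{eq:goal} follows from $\varepsilon^2\le\rho^2\le CN$. So assume that $m\ge N^2$. Then
\begin{equation}\label{eq:hinv}
h^{-2}\le C+\sqrt m/(sN)\le C\sqrt m/N .
\end{equation}

\textbf{Step 1: finite differences.} Let
\[
f(u):=\frac{\phi(d+hu)-\phi(d-hu)}{2h}-\nabla\phi(d)\cdot u .
\]
On the unit ball, $f$ is odd and $\|\nabla f\|\le\beta h$. Hence $|f|\le\beta h$ there, and the Poincar\'e inequality gives $\E\sum_lf(u_l)^2\le2\beta^2h^2$. It follows that
\begin{equation}\label{eq:split}
\E\|\hat g-\nabla\phi(d)\|^2\le Ch^2+\frac C{h^2}\sum_{l,\pm}\E\big(\hat\phi_l^\pm-\phi(x_l^\pm)\big)^2 .
\end{equation}

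\textbf{Step 2: the preliminary estimate.} By Lemma~\ref{lem:track}(c) and $|f|\le\beta h$, each coordinate of $\tilde g-\nabla\phi(d)$ in the basis $(u_l)$ has $L^4$ norm at most $C(h+N/(h\sqrt m))$. By Minkowski's inequality and smoothness, every target $x=x_l^\pm$ satisfies
\[
\|\tilde g-\nabla\phi(x)\|_{L^4}^2\le CN\Big(h^2+\frac{N^2}{h^2m}\Big).
\]

\textbf{Step 3: the corrected values.} For the run with target $x$, write $\hat\phi-\phi(x)=I_1+I_2+I_3$, where
\begin{align*}
I_1&:=\frac1m\sum_t\big(q_t-\nabla\phi(x)\big)\cdot\xi_t,\\
I_2&:=\frac1m\sum_t\big[R(q_t)-\phi(x)-\nabla\phi(x)\cdot(\lambda(q_t)-x)\big],\\
I_3&:=\big(\nabla\phi(x)-\tilde g\big)\cdot(\bar y-x).
\end{align*}
The terms of $I_1$ are martingale differences, so $\E I_1^2\le CNs^2/m$.

Each term of $I_2$ is at most $C(\rho/r)\|\lambda(q_t)-x\|^2$ in absolute value. If $\|\lambda(q_t)-x\|\le r/2$, this follows from smoothness on $\cD_r$, because $h\le r/2$. Otherwise it follows because the term is at most $C\rho\|\lambda(q_t)-x\|$ in absolute value. Lemma~\ref{lem:track}(a) then gives $\E I_2^2\le CN^3\log^2(em)/m^2$.

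By Step 2, Lemma~\ref{lem:track}(b) and the Cauchy--Schwarz inequality,
\[
\E I_3^2\le C\Big(\frac{N^2h^2}m+\frac{N^4}{h^2m^2}\Big).
\]
Substituting into \eqref{eq:split},
\[
\varepsilon^2\le C\Big(h^2+\frac{N^2s^2}{h^2m}+\frac{N^4\log^2(em)}{h^2m^2}+\frac{N^3}m+\frac{N^5}{h^4m^2}\Big).
\]
The first inequality in \eqref{eq:hinv} and $s^2\le CN$ bound the second term by $C(N^3/m+sN/\sqrt m)$. The second inequality in \eqref{eq:hinv} bounds the third and fifth terms by $CN^3/m$. Since $h^2\le sN/\sqrt m$, this proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Proposition~\ref{prop:blind}}

We construct $\cD$ and $H$ in $T_1=\mathrm{poly}(N)\log(eT)$ periods. If $T<4T_1$, the trivial bound $\Reg(T)\le\rho^2T$ suffices, so assume that $T\ge4T_1$.

\textbf{Step 1: an exact penalty.} Let $\mathcal C:=\{d:Bd\le\gamma\}$ and $\nu:=(1+1/\mu)\rho$. Define
\[
\Psi(p,d):=p\cdot d-\nu\operatorname{dist}(d,\mathcal C),\qquad\Gamma(p):=\phi^\star-\Psi(p,\lambda(p)).
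\]
The point $d^\star$ is interior to $\lambda(\cP)$, so $\nabla\phi(d^\star)\cdot(c-d^\star)\le0$ for all $c\in\mathcal C$. Taking $c$ to be the projection of $d$ onto $\mathcal C$ gives $\nabla\phi(d^\star)\cdot(d-d^\star)\le\nu\operatorname{dist}(d,\mathcal C)$. By strong concavity,
\begin{equation}\label{eq:growth}
\frac\alpha2\|\lambda(p)-d^\star\|^2\le\Gamma(p)\le CN,\qquad p\in\cP .
\end{equation}
Moreover, $d\mapsto\Gamma(P(d))$ is convex on $\lambda(\cP)$ and vanishes at $d^\star$.

\textbf{Step 2: local search.} Let $a:=c_0N^{-3/2}$, where $c_0$ is a small constant. At the current price $p$, estimate $\lambda$ to accuracy $a^2$ at $p$ and at $N$ points $p\pm ae_i$, choosing each sign so that the point lies in $\cP$. Here $e_i$ is the $i$th unit vector. Let $\hat\lambda(q)=\hat d+\hat J(q-p)$ be the affine function that interpolates these estimates. Since $D\lambda$ is Lipschitz,
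\begin{equation}\label{eq:model}
\|\hat J-D\lambda(p)\|\le C\sqrt Na,\qquad\|\hat\lambda(q)-\lambda(q)\|\le C\sqrt Na^2\quad\text{for }q\in\cP,\ \|q-p\|\le a .
\end{equation}
Move to a maximizer $p^+$ of $\Psi(q,\hat\lambda(q))$ over $\{q\in\cP:\|q-p\|\le a\}$.

Let $\vartheta:=\mu a/(2\rho)$. The point $P((1-\vartheta)\lambda(p)+\vartheta d^\star)$ is a candidate in this maximization, and by convexity its value of $\Gamma$ is at most $(1-\vartheta)\Gamma(p)$. Since $\Psi(q,\cdot)$ is $C\sqrt N$-Lipschitz, \eqref{eq:model} gives
\[
\Gamma(p^+)\le(1-\vartheta)\Gamma(p)+CNa^2 .
\]
After $\lceil\vartheta^{-1}\log(1/a)\rceil$ moves we reach a price $\hat p$ with $\Gamma(\hat p)\le CN^{3/2}a=Cc_0$. We compute $\hat d$ and $\hat J$ once more at $\hat p$.

Each estimate of $\lambda$ is a coordinatewise median of block means, with blocks of $CN^2a^{-4}$ periods. By Chebyshev's inequality, a given coordinate of a block mean errs by more than $a^2/\sqrt N$ with conditional probability at most $1/4$. By Azuma's inequality and a union bound, $C\log(eNT)$ blocks per estimate make all estimates accurate with probability at least $1-1/T$. The search thus takes $T_1=\mathrm{poly}(N)\log(eT)$ periods. Its failure adds at most $\rho^2$ to the regret, whatever the policy does afterwards.

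\textbf{Step 3: the side information.} Suppose that the search succeeds. Let $r_1:=\min\{r_0/2,\mu/(4L)\}$ and $r:=\mu r_1/4$. By \eqref{eq:growth} and \eqref{eq:model}, for $c_0$ small enough,
\[
\|\lambda(\hat p)-d^\star\|\le r/2,\qquad\|\hat d-\lambda(\hat p)\|\le r/2,\qquad\|\hat J-D\lambda(\hat p)\|\le\mu/4 .
\]
Let $\cP'$ be the ball of radius $r_1$ around $\hat p$, let $\cD$ be the ball of radius $r$ around $\hat d$, and let $H:=-3\hat J^{-1}$. Then $d^\star\in\cD$. Also $\cP'\subseteq\cP$, because $\|\hat p-p^\star\|\le r_1/8$.

The map $\lambda$ is open on $\operatorname{int}\cP'$, and it sends the boundary of $\cP'$ to points at distance at least $\mu r_1=4r$ from $\lambda(\hat p)$. Hence $\lambda(\operatorname{int}\cP')$ contains the open ball of radius $4r$ around $\lambda(\hat p)$, which contains $\cD_r$.

Finally, $\|\hat J^{-1}\|\le4/(3\mu)$, and $\|D\lambda(p)-\hat J\|\le\mu/2$ on $\cP'$. Thus $\|H\|\le4/\mu$ and $\|HD\lambda(p)+3I\|\le2$ on $\cP'$. Assumption~\ref{as:side} therefore holds with $\cP'$ in place of $\cP$, and the fluid value is unchanged.

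\textbf{Step 4: the regret.} Run the policy on $\cP'$ from period $T_1+1$, counting the search periods as planned at $d^1$. The search loses at most $\rho^2T_1$ in revenue. The proof of Lemma~\ref{lem:master} applies on the event of success. The bound $T\le Cnm_{K+1}$ still holds because $T_1\le T/4$, and the only other change is that $\|b_1\|_{L^2}$ grows by at most $2\sigma T_1$. This adds at most $2\sigma T_1$ to $\E\|b_1\|$, and at most $C\sigma^2T_1^2/(r^2T)\le CNT_1$ to $T\,\mathbb P(j^\dagger=1)$. The regret bound grows by at most $CN^2T_1$. \qed

\section{Proofs for Section~\ref{sec:lower}}

\textbf{Step 1: the instances.} Let $\iota>0$ satisfy $\iota T\ge10^4$, and set $\epsilon^2:=1/(10\sqrt{\iota T})$. Then $3\epsilon\le0.1$. Draw $\theta$ uniformly from $\{-\epsilon,\epsilon\}^N$, and let $\bar\theta$ be the average of its coordinates. With $x=p-\one$, define
\[
\lambda(p)=\one-x+G_\theta x,
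\]
where $G_\theta$ and $\iota$ are given in the following table.
\begin{center}
\begin{tabular}{llc}
\toprule
Result & $G_\theta$ & $\iota$\\
\midrule
Theorem~\ref{thm:lower}(a) & $\operatorname{diag}(\theta)$ & $1$\\
Theorem~\ref{thm:lower}(b) & $\one\theta^\top/N$ & $1/N$\\
Theorem~\ref{thm:lower}(c) & $\one\theta^\top/N$ & $1/N^2$\\
Proposition~\ref{prop:corr} & $(\one\theta^\top+\theta\one^\top-\bar\theta\,\one\one^\top)/N$ & $2\kappa/N$\\
\bottomrule
\end{tabular}
\end{center}
Realized demand is $y=\one-x+\zeta/2$, where $\zeta\in\{-1,1\}^N$ has mean $2G_\theta x$. In case (c) all coordinates of $\zeta$ are equal. In the other cases they are independent.

In every case $G_\theta^\top\one=\theta$, and all absolute row and column sums of $G_\theta$ are at most $0.1$. Thus $\|G_\theta\|\le0.1$, and the coordinates of $\E\zeta$ lie in $[-0.1,0.1]$. Revenue is
\begin{equation}\label{eq:rev}
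R(p)=N+\theta\cdot x-\|x\|^2+x^\top G_\theta x .
\end{equation}

These instances are simple. The values of $\mu$, $L$, $\rho$, $\sigma$ and $H$ are immediate. The eigenvalues of $-\nabla^2\phi=(I-G_\theta)^{-1}+(I-G_\theta)^{-\top}$ lie in $[16/9,20/9]$. If $d\in\cD_r$, then $\|d-\one\|_\infty\le1/4$, so $\|P(d)-\one\|_\infty\le1/3.6<1/2$. The maximizer of \eqref{eq:rev} is $x^\star=(2I-G_\theta-G_\theta^\top)^{-1}\theta$, and $\|x^\star\|_\infty\le\epsilon/1.8\le1/54$. Hence $d^\star\in\cD$, and $p^\star$ is at distance more than $r_0$ from the boundary of $\cP$.

Evaluating \eqref{eq:rev} at $x=\theta/2$ gives $\phi^\star\ge N+0.225N\epsilon^2$. Let $Q:=\E\sum_t\|x_t\|^2$, where expectations now include the prior. Then
\begin{equation}\label{eq:bayes}
\E\,\Reg(T)\ge0.225\,NT\epsilon^2+0.9\,Q-\E\sum_t\theta\cdot x_t .
\end{equation}

\textbf{Step 2: the information in the data.} Let $\mathbb P_\theta$ be the law of the full history $\mathcal H$, including the policy's randomization. Let $\theta^{(i)}$ be $\theta$ with the sign of coordinate $i$ reversed. The Kullback--Leibler divergence between random signs with means $u,u'\in[-0.1,0.1]$ is at most their chi-squared divergence, which is $(u-u')^2/(1-u'^2)$. The divergence contributed by one period is therefore at most
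\[
\frac4{0.99}\big\|(G_\theta-G_{\theta^{(i)}})x_t\big\|^2 ,
\]
and in case (c) it is at most $1/N$ times this.

The sum over $i$ of $\|(G_\theta-G_{\theta^{(i)}})x\|^2$ equals $4\epsilon^2\|x\|^2$ in case (a), and $4\epsilon^2\|x\|^2/N$ in cases (b) and (c). For Proposition~\ref{prop:corr},
\[
(G_\theta-G_{\theta^{(i)}})x=\frac{2\theta_i}N\Big(x_i\one+(\one\cdot x)(e_i-\one/N)\Big).
\]
The two vectors in parentheses are orthogonal, so the sum is at most $4\epsilon^2(\|x\|^2+(\one\cdot x)^2)/N$. By the chain rule, and by \eqref{eq:kappa} in the last case,
\begin{equation}\label{eq:kl}
\sum_i\E\,\mathrm{KL}(\mathbb P_\theta\,\|\,\mathbb P_{\theta^{(i)}})\le17\,\iota\epsilon^2Q .
\end{equation}

\textbf{Step 3: the regret.} The coordinates of $\theta$ are independent and the divergence is convex. The mutual information therefore satisfies
\[
I(\theta_i;\mathcal H)\le I(\theta_i;\mathcal H\mid\theta_{-i})\le\tfrac12\,\E\,\mathrm{KL}(\mathbb P_\theta\,\|\,\mathbb P_{\theta^{(i)}}).
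\]
Let $\hat\theta_t$ be the posterior mean of $\theta$ given the history up to and including $p_t$. By Pinsker's inequality and data processing, $\E\hat\theta_{t,i}^2\le2\epsilon^2I(\theta_i;\mathcal H)$. Hence $\E\|\hat\theta_t\|^2\le17\iota\epsilon^4Q$ by \eqref{eq:kl}. By the Cauchy--Schwarz inequality,
\[
\E\sum_t\theta\cdot x_t=\E\sum_t\hat\theta_t\cdot x_t\le\epsilon^2\sqrt{17\iota T}\,Q\le0.42\,Q .
\]
Substituting into \eqref{eq:bayes} gives
\[
\E\,\Reg(T)\ge0.225\,NT\epsilon^2\ge\frac N{50}\sqrt{T/\iota}.
\]
The four values of $\iota$ give the three parts of Theorem~\ref{thm:lower} and Proposition~\ref{prop:corr}. \qed

\end{document}
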